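\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\begin{document}

\title{Hitting Even Cycles in Planar Graphs by Hitting Heavy Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{even cycle transversal} (ECT) problem asks for a cheapest set of nodes that meets every even cycle of a node-weighted graph. G\"oke, Koenemann, Mnich and Sun (SIAM J.\ Discrete Math.\ 2022) gave a $47/7$-approximation for planar graphs, and bounded the integrality gap of the natural LP by the same number. Their proof uses graph compression, blended inequalities, pockets, and tilings obtained from Tutte's theorem.

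We give a short, self-contained proof of their theorem, with $6$ in place of $47/7\approx 6.71$. The cycles of LP weight less than $1/2$ are pairwise edge-disjoint. We hit all other cycles, whatever their parity, by the basic primal-dual method, and bound the cost by Euler's formula. Combined with a theorem of Berman and Yaroslavtsev, the same observation lowers the bound on the integrality gap to $24/5$.
\end{abstract}

\section{Introduction}

In a cycle transversal problem we are given a graph with node costs and a family of its cycles, and we look for a cheapest node set that meets each cycle of the family. The family of all cycles gives {\sc Feedback Vertex Set}, and the family of even cycles gives {\sc Even Cycle Transversal} (ECT). In general graphs ECT has a $10$-approximation, but its natural covering LP has logarithmic integrality gap~\cite{FJP,MRRS}.

Covering LPs behave better in planar graphs. Goemans and Williamson~\cite{GW} gave a primal-dual $3$-approximation for every \emph{uncrossable} family of cycles, such as all cycles or all odd cycles. Berman and Yaroslavtsev~\cite{BY} improved the factor to $12/5$. The even cycles are not uncrossable, so neither result applies to them directly.

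G\"oke, Koenemann, Mnich and Sun~\cite{GKMS} nevertheless obtained a $47/7$-approximation for ECT in planar graphs, relative to the natural LP. They compress the graph and use the blended inequalities of Fiorini et al.~\cite{FJP}. Inside a minimal pocket of the compressed graph, they apply Tutte's theorem to the planar dual in order to pair up many odd faces. Their analysis also needs a modified reverse-delete step and an extension of the pocket bound of~\cite{BY}. We know of no other proof of their theorem, and of no earlier improvement of the constant; see~\cite{STV,Schlomberg} for later work on cycle families in planar graphs.

\subsection{Our results}

Let $G$ be a simple planar graph with rational node costs $c\geq 0$. For a vector $x$ indexed by the nodes and a subgraph or node set $C$, let $x(C)$ be the sum of $x_v$ over the nodes of $C$. The natural LP is
\begin{equation}\label{lp}\tag{$\mathrm{P}_{\mathrm{ECT}}$}
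  \min\ \{\,c^Tx \;:\; x(C)\geq 1 \text{ for every even cycle } C \text{ of } G,\ \ x\geq 0\,\}.
\end{equation}

\begin{theorem}\label{thm:main}
Given a node-weighted planar graph, one can find in polynomial time an even cycle transversal whose cost is at most $6$ times the optimum of~\eqref{lp}.
\end{theorem}

Since $6<47/7$, this contains both the approximation guarantee and the integrality gap bound of~\cite{GKMS}. The proof of the bound uses only textbook facts about plane graphs. Outside results are needed only to solve~\eqref{lp} in polynomial time. This step is the price of the simplification: the algorithm of~\cite{GKMS} solves no LP.

If we allow ourselves to quote~\cite{BY}, the constant drops further. Theorem~\ref{thm:main} does not depend on this.

\begin{theorem}\label{thm:gap}
Every node-weighted planar graph has an even cycle transversal whose cost is at most $24/5$ times the optimum of~\eqref{lp}.
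\end{theorem}

\subsection{Our approach}

We solve the LP first, and let its solution $x$ decide which cycles to hit. Call a cycle $C$ \emph{heavy} if $x(C)\geq 1/2$, and \emph{light} otherwise. Every even cycle is heavy, and $2x$ is a fractional transversal of the heavy cycles. So it is enough to round $2x$ to a transversal of the heavy cycles while losing a factor of~$3$. This is possible because two light cycles never share an edge. Once that is shown, parity plays no further role in the rounding.

To see what is gained, consider a ring of small odd cycles, which is the basic obstacle in~\cite{GKMS}. A minimal even cycle transversal may use one node from each small cycle, and leave a single odd cycle running around the ring. But if the small cycles are light, then every cycle around the ring is heavy. A minimal transversal of the heavy cycles simply cuts the ring, using at most two nodes.

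Several ingredients are borrowed. The rounding procedure is that of Goemans and Williamson~\cite{GW}: raise the dual variables of faces, then delete in reverse order. Witness cycles, and the use of Euler's formula on a node--face incidence graph, are also theirs. Where they uncross witness cycles, we split nodes of the incidence graph. That two cycles with a common edge contain an even cycle is folklore, and underlies the earlier work on ECT~\cite{FJP,MRRS}. Steering such an algorithm by a precomputed LP solution is familiar from the fractional local ratio method~\cite{BHNSS}. The new step is the passage from even cycles to heavy cycles.

\section{Rounding algorithm for ECT on node-weighted planar graphs}

Fix a feasible solution $x$ of~\eqref{lp} and a plane embedding of $G$. Subgraphs inherit the embedding, and the infinite face counts as a face. In a $2$-connected plane graph, every face is bounded by a cycle and every edge lies on two faces.

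\subsection{Light and heavy cycles}

\begin{definition}
A cycle $C$ of $G$ is \emph{heavy} if $x(C)\geq 1/2$, and \emph{light} otherwise. A face of a $2$-connected subgraph of $G$ is heavy or light according to its boundary cycle.
\end{definition}

\begin{lemma}\label{lem:light}
If two distinct cycles share an edge, then at least one of them is heavy.
\end{lemma}
\begin{proof}
Let $C$ and $C'$ be the cycles. As $C'$ has at least two nodes on $C$ and an edge outside $C$, it contains a path that joins two nodes of $C$ and is otherwise disjoint from $C$. Together with the two arcs of $C$, this gives three internally disjoint paths with the same ends. Two of them have the same parity and form an even cycle $Z$. Hence $x(C)+x(C')\geq x(Z)\geq 1$.
\end{proof}

For a path $P$ in a cycle $C$, we write $C-P$ for the other path in $C$ with the same ends.

\begin{corollary}\label{cor:face}
Let $H$ be a $2$-connected subgraph of $G$ that is not a light cycle. Then every edge of $H$ lies on a heavy face of $H$.
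\end{corollary}
\begin{proof}
If both faces at an edge are light, then by Lemma~\ref{lem:light} they have the same boundary cycle. They are then the two sides of this light cycle, so $H$ is equal to it.
\end{proof}

\begin{corollary}\label{cor:reroute}
Suppose that a light cycle $D$ and a heavy cycle $W$ share a path $P$ with at least one edge. Then $(D-P)\cup(W-P)$ contains a heavy cycle.
\end{corollary}
\begin{proof}
The paths $D-P$ and $W-P$ are distinct and have the same ends, so their union contains a cycle $Z$. It uses an edge of $D$, because $W-P$ is a path. It differs from $D$, because it uses no edge of $P$. By Lemma~\ref{lem:light}, $Z$ is heavy.
\end{proof}

\subsection{The algorithm in detail}

A \emph{block} is a maximal $2$-connected subgraph; single edges do not count. For $S\subseteq V(G)$, the \emph{residual graph} $G^S$ is the union of those blocks of $G-S$ that are not light cycles. Every heavy cycle of $G-S$ lies in one of these blocks, and by Corollary~\ref{cor:face} each of them has a heavy face. Thus $S$ meets all heavy cycles if and only if $G^S$ is empty. If $G^S$ is not empty, it has an \emph{end block}, that is, a block containing at most one cut node of $G^S$.

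Algorithm~\ref{alg} maintains residual costs $r\geq 0$. In each iteration, all heavy faces of one end block charge their nodes at the same rate, until some node is fully paid for.

\begin{algorithm}[ht]
\caption{HeavyCycleTransversal$(G,c)$\label{alg}}
\DontPrintSemicolon
$x\leftarrow$ an optimal solution of~\eqref{lp};\quad $S\leftarrow\emptyset$;\quad $r\leftarrow c$;\quad $i\leftarrow 0$\;
\While{$G^S$ is not empty}{
  $i\leftarrow i+1$\;
  $H_i\leftarrow$ an end block of $G^S$;\quad $\mathcal R_i\leftarrow$ the set of heavy faces of $H_i$\;
  $w_i(v)\leftarrow$ the number of faces in $\mathcal R_i$ whose boundary contains $v$, for each $v\in V(G)$\;
  $\varepsilon_i\leftarrow\min\{r_v/w_i(v): w_i(v)>0\}$;\quad $v_i\leftarrow$ a node attaining this minimum\;
  $r\leftarrow r-\varepsilon_i w_i$;\quad $S\leftarrow S\cup\{v_i\}$\;
}
\For{$j=i,i-1,\dots,1$}{
  \lIf{$S\setminus\{v_j\}$ meets all heavy cycles}{$S\leftarrow S\setminus\{v_j\}$}
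}
\Return{$S'\leftarrow S$}
\end{algorithm}

The output $S'$ meets all heavy cycles, and hence all even cycles. There are at most $|V(G)|$ iterations, and both loops only require computing blocks and faces.

The first line is standard. For nonnegative edge lengths, a shortest path with an odd number of edges between two given nodes can be found in polynomial time~\cite{GP}; see also~\cite[Section~29.11e]{Schrijver}. Give each edge $uv$ the length $(x_u+x_v)/2$, and compute such a $u$-$v$ path in $G-uv$ for every edge $uv$. This finds an even cycle $C$ minimizing $x(C)$. So we can separate over~\eqref{lp}, and the ellipsoid method solves it in polynomial time~\cite{GLS}.

\subsection{Analysis of approximation ratio}

Let $H$ be a subgraph of $G$ and let $X\subseteq V(H)$. A \emph{witness cycle} for $v\in X$ is a heavy cycle of $H$ that meets $X$ in $v$ only. For a face $f$ of $H$, let $|f\cap X|$ be the number of nodes of $X$ on its boundary. We prove the following bound in Section~\ref{sec:count}.

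\begin{lemma}\label{lem:count}
Let $H$ be a $2$-connected subgraph of $G$ that is not a light cycle, and let $\mathcal R$ be its set of heavy faces. Suppose that $X\subseteq V(H)$ meets every heavy cycle of $H$, and that all nodes of $X$ except at most one have a witness cycle in $H$. Then $\sum_{f\in\mathcal R}|f\cap X|\leq 3|\mathcal R|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an iteration $i$, and let $S=\{v_1,\dots,v_{i-1}\}$. We check that Lemma~\ref{lem:count} applies to $H_i$ and $X=S'\cap V(H_i)$. Clearly $X$ meets every heavy cycle of $H_i$. Let $v_j\in X$, so that $j\geq i$. When the last loop examined $v_j$, the current set contained both $S$ and $S'$. Since $v_j$ was kept, some heavy cycle avoids $S$ and meets $S'$ in $v_j$ only. This cycle lies in a block of $G^S$, and that block is $H_i$ unless $v_j$ is a cut node of $G^S$. As $H_i$ is an end block, there is at most one such exception.

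Lemma~\ref{lem:count} therefore gives $w_i(S')\leq 3|\mathcal R_i|$. The faces in $\mathcal R_i$ are heavy, so $w_i^Tx\geq|\mathcal R_i|/2$. Finally, $\sum_i\varepsilon_iw_i(v)\leq c_v$ for every node $v$, with equality for $v\in S'$. Hence
\[
  c(S')=\sum_i\varepsilon_i\,w_i(S')
  \;\leq\;3\sum_i\varepsilon_i\,|\mathcal R_i|
  \;\leq\;6\sum_i\varepsilon_i\,w_i^Tx
  \;\leq\;6\,c^Tx.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:count}}\label{sec:count}

Let $B$ be the bipartite incidence graph between $X$ and the faces of $H$, light or heavy, whose boundary meets $X$. It is simple, and placing a point inside each face shows that it is planar. It contains all heavy faces, so it is not empty. We must count the edges of $B$ at heavy faces.

Let $p$ be the number of nodes of $X$ that have a witness cycle, and fix one such cycle $W_v$ for each of these nodes $v$. Every face of $H$ lies on one of the two sides of $W_v$. To \emph{split} $v$, replace it in $B$ by two copies, one for each side of $W_v$, and let each copy keep the edges to the faces on its side. Each copy keeps at least one edge. Split the $p$ nodes one after another, and call the result $B'$. The nodes of $B'$ that are not faces are \emph{terminals}. Since $|X|\leq p+1$, there are at most $2p+1$ terminals.

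\begin{claim}\label{cl:components}
The graph $B'$ has at least $p+1$ components, and each of them is planar.
\end{claim}
\begin{proof}
Consider the moment just after $v$ is split. No other node $u\in X$ lies on $W_v$, so all faces at $u$ are on one side of $W_v$. Thus no node of the current graph is adjacent to faces on both sides of $W_v$, and the two copies of $v$ lie in different components. Hence every split increases the number of components. Moreover, no component of $B'$ contains two copies of the same node, so each component is isomorphic to a subgraph of $B$.
\end{proof}

\begin{claim}\label{cl:terminals}
A component of $B'$ without heavy faces has at least two terminals.
\end{claim}
\begin{proof}
Every component has a terminal. Suppose that a component without heavy faces has just one terminal $z$, and that $z$ comes from $v\in X$. By Corollary~\ref{cor:face}, no edge of $H$ at $v$ has both of its faces adjacent to $z$. So $v$ was split, and no edge at $v$ enters the side of $W_v$ that belongs to $z$. The two edges of $W_v$ at $v$ therefore lie on a common face on that side.

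This face is adjacent to $z$, so its boundary $D$ is light. Also, $D$ meets $X$ in $v$ only, as otherwise the component would have a second terminal. Apply Corollary~\ref{cor:reroute} to $D$, $W_v$ and their common two-edge path through $v$. It yields a heavy cycle in $(D\cup W_v)-v$. This cycle misses $X$, a contradiction.
\end{proof}

Now consider a component of $B'$ with $h$ heavy faces, $t\geq 1$ terminals, and $m$ edges at heavy faces. We claim that
\begin{equation}\label{eq:component}
  m\leq 3h+2t-4.
\end{equation}
If $h=0$, then $m=0$ and~\eqref{eq:component} is Claim~\ref{cl:terminals}. Suppose that $h\geq 1$. By Euler's formula, a simple bipartite planar graph on $n\geq 2$ nodes has at most $2n-3$ edges. Applied to the subgraph induced by the heavy faces and the terminals, this gives $m\leq 2h+2t-3\leq 3h+2t-4$.

Summing~\eqref{eq:component} over all components and using Claim~\ref{cl:components}, we obtain
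\[
  \sum_{f\in\mathcal R}|f\cap X|\;\leq\;3|\mathcal R|+2(2p+1)-4(p+1)\;=\;3|\mathcal R|-2.
\]
This proves Lemma~\ref{lem:count}, and the proof of Theorem~\ref{thm:main} is complete.\qed

\subsection{Obtaining a gap of $24/5$}

Following~\cite{GW}, in the formulation of~\cite{STV}, a family $\mathcal F$ of cycles is \emph{uncrossable} if it has the following property. Let $C_1,C_2\in\mathcal F$, and let $P$ be a path in $C_2$ that shares only its two ends with $C_1$. Then $C_1$ contains a path $A$ between these ends such that $A\cup P\in\mathcal F$, and $(C_1-A)\cup(C_2-P)$ contains a cycle of $\mathcal F$.

\begin{proposition}[Berman and Yaroslavtsev~\cite{BY}]\label{prop:by}
Let $\mathcal F$ be an uncrossable family of cycles in a planar graph with node costs $c\geq 0$. If $z\geq 0$ satisfies $z(C)\geq 1$ for all $C\in\mathcal F$, then some node set of cost at most $\frac{12}{5}c^Tz$ meets every cycle of $\mathcal F$.
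\end{proposition}

\begin{lemma}\label{lem:uncross}
The heavy cycles form an uncrossable family.
\end{lemma}
\begin{proof}
Let $C_1,C_2$ be heavy, and let $P$ be as above. Put $Q=C_2-P$, and let $A,A'$ be the two paths in $C_1$ between the ends of $P$.

Suppose first that one of $A\cup P$ and $A'\cup P$ is light, say $A'\cup P$. Then $A\cup P$ is heavy by Lemma~\ref{lem:light}. Corollary~\ref{cor:reroute}, applied to $A'\cup P$ and $C_2$, gives a heavy cycle in $A'\cup Q$, as required.

Otherwise both are heavy, and it suffices to find a heavy cycle in $A\cup Q$ or in $A'\cup Q$. If $Q\subseteq C_1$, then one of these graphs is $C_1$. So let $e$ be an edge of $Q$ outside $C_1$. The edge sets $E(A)\mathbin{\triangle}E(Q)$ and $E(A')\mathbin{\triangle}E(Q)$ have even degree at every node, so they contain cycles $Z$ and $Z'$ through $e$, respectively. As $Q$ is a path, $Z$ uses an edge of $A$ outside $Q$, and this edge is not on $Z'$. Hence $Z\neq Z'$, and one of them is heavy by Lemma~\ref{lem:light}.
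\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $x$ be optimal for~\eqref{lp}. By Lemma~\ref{lem:uncross}, Proposition~\ref{prop:by} applies to the heavy cycles and $z=2x$. The resulting set meets every even cycle and costs at most $\frac{24}{5}c^Tx$.
\end{proof}

\end{document}
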